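\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}[1]{\emph{#1}}
\newcommand{\sub}{\subseteq}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title{Bernoulli disjointness by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Glasner, Tsankov, Weiss, and Zucker that, for an infinite discrete group $G$, all minimal $G$-flows are disjoint from $2^G$ and the minimal functions generate a proper closed subalgebra of $\ell^\infty(G)$. For the first statement, the pigeonhole principle takes the place of the Lov\'asz Local Lemma, on which Bernshteyn's short proof depends. For the second, a diagonal argument takes the place of Furstenberg's theory of restricted sets. Countable and uncountable groups are treated together.
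\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Fix an infinite discrete group $G$, of any cardinality, with identity $e$. By a \df{flow} we mean a non-empty compact Hausdorff space on which $G$ acts by homeomorphisms. Products of flows carry the diagonal action, and a flow is \df{minimal} when all of its orbits are dense. The \df{Bernoulli flow} is the space $2^G = \{0,1\}^G$ with the action $(g \cdot z)(h) = z(hg)$. Flows $X$ and $Y$ are \df{disjoint}, written $X \perp Y$, if no proper closed invariant subset of $X \times Y$ has both coordinate projections onto.

A \df{minimal function} on $G$ is one of the form $g \mapsto f(gx_0)$, where $x_0$ is a point of a minimal flow $X$ and $f \in C(X)$. We write $\fA(G)$ for the smallest closed subalgebra of $\ell^\infty(G)$ that contains all such functions. The scalars may be real or complex.

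Disjointness goes back to Furstenberg \cite{F}, who proved that minimal $\mathbb{Z}$-flows are disjoint from $2^{\mathbb{Z}}$. His conjecture that $\fA(\mathbb{Z}) \neq \ell^\infty(\mathbb{Z})$ was settled by Glasner and Weiss \cite{GW83}. Large classes of groups were later treated in \cite{GW18} and \cite{Z}, and the general case is the main theorem of Glasner, Tsankov, Weiss, and Zucker. Our purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem~1.1]{GTWZ}}]
\label{th:main}
For every infinite discrete group $G$:
\begin{enumerate}
\item \label{i:disjoint} $X \perp 2^G$ whenever $X$ is a minimal $G$-flow;
\item \label{i:algebra} $\fA(G)$ is a proper subalgebra of $\ell^\infty(G)$.
\end{enumerate}
\end{theorem}

As observed in \cite{GTWZ}, the second item answers the so-called Ellis problem for discrete groups. Here $M(G)$ is the universal minimal flow, and its \df{enveloping semigroup} $E(M(G))$ is the closure of the image of $G$ in $M(G)^{M(G)}$.

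\begin{cor}[\cite{GTWZ}]
\label{c:ellis}
The natural map $\beta G \to E(M(G))$ fails to be injective.
\end{cor}

The original proof of \ref{i:disjoint} splits into cases according to the algebraic structure of $G$. It relies on the proximal flows of Frisch, Tamuz, and Vahidi Ferdowsi \cite{FTV} and needs a separate reduction from uncountable groups to countable ones. The simplest earlier proof that we know of is due to Bernshteyn \cite{B} (see also \cite{Sh}). It handles all groups at once by applying the Lov\'asz Local Lemma \cite{EL} to an infinite family of dependent events. Item \ref{i:algebra} is not addressed in \cite{B}. In \cite{GTWZ} it is deduced from \ref{i:disjoint} by means of Furstenberg's results on restricted subsets of the Boolean ring $2^G$ and the zero-dimensionality of $M(G)$. The proof given here uses none of these tools.

Let us describe the argument. As in \cite{GW18} and \cite{GTWZ}, the task is to cover a minimal flow by translates of a given open set $U$, using group elements that are far apart from each other. Any finite subset of $G$ can be thinned out until the translates of a prescribed finite set $A$ by its elements are disjoint, at the price of displacing each element by a member of $A^{-1}A$. The new observation is that all these displacements can be corrected by a sparse set lying \emph{inside $A$ itself}, where it cannot spoil the separation just gained. Indeed, if $A$ consists of $n$ suitable blocks, then there are only $O(n^2)$ displacements, and one well-chosen element from each block corrects a fixed proportion of those that remain. For \ref{i:algebra}, we apply the resulting covering theorem once for each factor in a product of minimal flows, and then diagonalize.

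Section~\ref{sec:reduction} recalls the known reduction of \ref{i:disjoint} to the covering problem, Section~\ref{sec:covering} solves that problem, and Section~\ref{sec:algebra} proves \ref{i:algebra} and Corollary~\ref{c:ellis}. The proof of Theorem~\ref{th:main} is self-contained.

\section{From separated covering to Bernoulli disjointness}
\label{sec:reduction}

Given a flow $X$ and sets $S \sub G$ and $U \sub X$, the set $S^{-1}U$ consists of those $x \in X$ such that $sx \in U$ for some $s \in S$. By compactness,
\begin{equation}
\label{eq:minimal}
\text{if $X$ is minimal and $U \neq \emptyset$ is open, then $K^{-1}U = X$ for a finite $K \sub G$.}
\end{equation}
For a finite $D \sub G$, call $S \sub G$ \df{$D$-separated} if the sets $Ds$, $s \in S$, are pairwise disjoint. In that case, each element of $DS$ has a unique expression $ds$ with $d \in D$ and $s \in S$.

The following strengthening of \eqref{eq:minimal} was introduced by Glasner and Weiss \cite{GW18}; the name comes from \cite{GTWZ}.

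\begin{defn}
A minimal flow $X$ has the \df{separated covering property (SCP)} if, whenever $D \sub G$ is finite and $U \sub X$ is open and non-empty, some finite $D$-separated set $S$ satisfies $S^{-1}U = X$.
\end{defn}

The next proposition is also known (\cite[Proposition~4.1]{GW18}, \cite[Section~2]{GTWZ}), and we include its short proof. For $D \sub G$ finite and $\alpha \in 2^D$, write $N_\alpha$ for the basic open set $\{z \in 2^G : z|_D = \alpha\}$.

\begin{prop}
\label{p:reduction}
A minimal flow $X$ with the SCP is disjoint from $2^G$.
\end{prop}

\begin{proof}
Let $Z \sub X \times 2^G$ be closed and invariant, and suppose that it projects onto $2^G$. It is enough to show that $Z$ meets $U \times N_\alpha$ for every non-empty open $U \sub X$, finite $D \sub G$, and $\alpha \in 2^D$. Take a $D$-separated $S$ with $S^{-1}U = X$. Separation allows us to choose $z \in 2^G$ with $z(ds) = \alpha(d)$ for all $d \in D$ and $s \in S$, that is, with $S \cdot z \sub N_\alpha$. Pick $x$ with $(x,z) \in Z$, and then $s \in S$ with $sx \in U$. The point $(sx, s \cdot z)$ lies in $Z \cap (U \times N_\alpha)$.
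\end{proof}

\section{Separated covering for arbitrary groups}
\label{sec:covering}

We first cover a finite piece of a single orbit. What matters in the lemma below is that the same set $A$ appears in both conclusions.

\begin{lemma}
\label{l:greedy}
Let $X$ be a minimal flow and $x_0 \in X$. Let $U \sub X$ be open and $D \sub G$ finite, both non-empty. Then there are non-empty finite sets $A, H \sub G$ such that:
\begin{enumerate}
\item \label{i:inside} $H$ is $D$-separated and $DH \sub A$;
\item \label{i:corrects} $A^{-1}A x_0 \sub H^{-1}U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be as in \eqref{eq:minimal}, and take $n \geq 1$ so large that
\begin{equation}
\label{eq:n}
n^2 \, |DK|^2 \, \bigl(1 - 1/|K|\bigr)^n < 1.
\end{equation}
Since $G$ is infinite, we can choose $g_1, \ldots, g_n \in G$, one after another, so that the sets $DKg_i$ are pairwise disjoint. Let $A$ be their union. Any set of the form $H = \{k_1g_1, \ldots, k_ng_n\}$ with $k_i \in K$ then satisfies \ref{i:inside}.

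We choose the $k_i$ so as to obtain \ref{i:corrects}. Start with $P_0 = A^{-1}Ax_0$, which has at most $|A|^2 = n^2|DK|^2$ points, and suppose that $P_{i-1}$ has been defined. For each $p \in P_{i-1}$, there is $k \in K$ with $kg_ip \in U$. By the pigeonhole principle, a single $k_i \in K$ works for at least $|P_{i-1}|/|K|$ of these points. Put
\[
P_i = \{p \in P_{i-1} : k_ig_ip \notin U\},
\]
so that $|P_i| \leq (1 - 1/|K|)\,|P_{i-1}|$. By \eqref{eq:n}, the set $P_n$ is empty, and this is \ref{i:corrects}.
\end{proof}

Minimality now carries us from one point to the whole flow.

\begin{theorem}
\label{th:scp}
Every minimal flow of an infinite discrete group has the SCP.
\end{theorem}

\begin{proof}
Let $X$, $U$, and $D$ be given; we may assume that $D \neq \emptyset$. Fix $x_0 \in X$ and take $A$ and $H$ from Lemma~\ref{l:greedy}. The set
\[
V = \{x \in X : A^{-1}Ax \sub H^{-1}U\}
\]
is open, because $A$ is finite, and it contains $x_0$. By \eqref{eq:minimal}, there is a finite $T \sub G$ with $T^{-1}V = X$. Let $C$ be a maximal $A$-separated subset of $T$, and put $S = HC$.

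For each $c \in C$, the sets $Dhc$, $h \in H$, are pairwise disjoint subsets of $Ac$. As the sets $Ac$ are themselves pairwise disjoint, $S$ is $D$-separated.

Now let $x \in X$, and choose $t \in T$ with $tx \in V$. By maximality, $At$ meets $Ac$ for some $c \in C$, which means that $c \in A^{-1}At$. Hence
\[
cx \in A^{-1}A(tx) \sub H^{-1}U,
\]
so $hcx \in U$ for some $h \in H$. Thus $S^{-1}U = X$.
\end{proof}

Together with Proposition~\ref{p:reduction}, this proves Theorem~\ref{th:main}\ref{i:disjoint}.

\begin{remark}
The selection of the $k_i$ is the classical greedy procedure for set covering (see \cite{St} and \cite{L}), and passing to a maximal separated subset is a standard device. Separated sets in the product form $HC$ were used in \cite[Theorem~2.1]{GW18} and \cite[Section~2]{GTWZ} to lift the SCP from a factor that is already known to have it. An inequality much like \eqref{eq:n} occurs in \cite{B}, where it verifies the hypothesis of the Local Lemma. The step that makes the Local Lemma unnecessary is to fix $A$ first and find $H$ inside it.

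Bernshteyn's method also yields a fact of independent interest: if $N \sub 2^G$ is open and non-empty, then $FN$ contains an orbit for every sufficiently large finite $F \sub G$. That fact is not needed for Theorem~\ref{th:main}, and we do not reprove it.
\end{remark}

\section{Products of minimal flows and minimal functions}
\label{sec:algebra}

To separate $\fA(G)$ from $\ell^\infty(G)$, we use a property that holds for finite products of minimal flows and fails for $2^G$. It is modeled on Rothberger's covering property \cite{R} from general topology.

\begin{defn}
A flow $X$ is \df{guessable} if for each open cover $\cU$ of $X$, there are a finite $D \sub G$ and sets $U_d \in \cU$, $d \in D$, such that
\[
X = \bigcup_{d \in D} d^{-1}U_d.
\]
\end{defn}

Think of $U_d$ as a guess, made without knowing $x$, at the position of $dx$. The requirement is that for every $x$, at least one guess is right. In $2^G$, a point can contradict every guess about its coordinates, so this flow is not guessable.

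\begin{prop}
\label{p:guess}
If $X$ is guessable and $Y$ is minimal, then $X \times Y$ is guessable. Consequently, all finite products of minimal flows are guessable.
\end{prop}

\begin{proof}
Let $\cW$ be an open cover of $X \times Y$. There are open covers $\cU$ of $X$ and $\cV$ of $Y$ such that each product of a member of $\cU$ and a member of $\cV$ lies in a member of $\cW$. (Refine $\cW$ by finitely many open rectangles and, for each point of $X$ or $Y$, intersect those sides of the rectangles that contain it.)

Let $D$ and $(U_d)_{d \in D}$ be given by the guessability of $X$ applied to $\cU$. Fix $y_0 \in Y$ and choose $V_d \in \cV$ with $dy_0 \in V_d$. Then $V = \bigcap_{d \in D} d^{-1}V_d$ is open and non-empty, so Theorem~\ref{th:scp} provides a finite $D$-separated $S$ with $S^{-1}V = Y$. To the element $ds \in DS$, assign a set $W_{ds} \in \cW$ containing $U_d \times V_d$. This is unambiguous because $S$ is $D$-separated.

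Given $(x,y) \in X \times Y$, choose first $s \in S$ with $sy \in V$, and then $d \in D$ with $d(sx) \in U_d$. We get $ds \cdot (x,y) \in U_d \times V_d \sub W_{ds}$, as required.

The last assertion follows by induction, starting from the one-point flow.
\end{proof}

We also need the following well-known fact.

\begin{lemma}
\label{l:dense}
Some $z \in 2^G$ has a dense orbit.
\end{lemma}

\begin{proof}
Let $\kappa = |G|$, and list all patterns $\alpha_\xi \in 2^{D_\xi}$ with finite domain $D_\xi \sub G$, indexed by $\xi < \kappa$. Recursively choose $g_\xi \in G$ so that $D_\xi g_\xi$ misses $\bigcup_{\eta < \xi} D_\eta g_\eta$; at each stage, fewer than $\kappa$ elements are excluded. Take any $z$ with $z(dg_\xi) = \alpha_\xi(d)$ for all $\xi < \kappa$ and $d \in D_\xi$. Then $g_\xi \cdot z \in N_{\alpha_\xi}$ for every $\xi$.
\end{proof}

We regard the points of $2^G$ as elements of $\ell^\infty(G)$. In view of Lemma~\ref{l:dense}, the next result implies Theorem~\ref{th:main}\ref{i:algebra}.

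\begin{theorem}
\label{th:distance}
If $z \in 2^G$ has a dense orbit, then $\|z - \phi\|_\infty \geq 1/2$ for all $\phi \in \fA(G)$.
\end{theorem}

\begin{proof}
By density, we may assume that $\phi$ is a polynomial in finitely many minimal functions. Then $\phi(g) = f(gx_0)$, where $x_0$ is a point of a finite product $X$ of minimal flows and $f \in C(X)$. Fix $0 < r < 1/2$. The two open sets
\[
U_i = \{x \in X : |f(x) - i| > r\}, \qquad i = 0, 1,
\]
cover $X$. By Proposition~\ref{p:guess}, there are a finite $D \sub G$ and $\alpha \in 2^D$ with $X = \bigcup_{d \in D} d^{-1}U_{\alpha(d)}$. Choose $g \in G$ with $g \cdot z \in N_\alpha$, and then $d \in D$ with $d(gx_0) \in U_{\alpha(d)}$. Since $z(dg) = \alpha(d)$, we obtain $|\phi(dg) - z(dg)| > r$. Now let $r$ tend to $1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ellis}]
Suppose that the map is injective. Then the continuous functions $p \mapsto f(px)$, with $x \in M(G)$ and $f \in C(M(G))$ real-valued, separate the points of $\beta G$. They include the constants, and their restrictions to $G$ are minimal functions. Identifying $C(\beta G)$ with $\ell^\infty(G)$, we conclude from the Stone--Weierstrass theorem that $\fA(G) = \ell^\infty(G)$. This contradicts Theorem~\ref{th:main}\ref{i:algebra}.
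\end{proof}

\end{document}
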